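\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CL}{\mathcal L}
\newcommand{\CS}{\mathcal S}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\ff}{\mathbf f}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sm}{\mathsf m}
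\newcommand{\sP}{\mathscr P}
\newcommand{\sE}{\mathscr E}
\newcommand{\sN}{\mathscr N}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ini}{{\rm in}}

\title[Hilbert expansion for arbitrary smooth data]{Hilbert expansion for kinetic equations with Coulomb collision and arbitrary smooth data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We justify the Hilbert expansion, to every order, for the Landau equation and the Vlasov-Maxwell-Landau system with Coulomb potential in the whole space. The initial datum is any smooth, rapidly decaying, vacuum-free distribution that tends to an equilibrium as $|x|\to\infty$. It need not be close to a global or local Maxwellian, and its temperature may vary by any factor. The expansion contains a nonlinear initial layer and holds on every compact subinterval of the lifespan of the smooth Euler or Euler-Maxwell flow. For global Euler-Maxwell flows decaying like $t^{-p_0}$, $1<p_0\le3/2$, it holds for $t\le\ve^{-\kappa}$ with any $\kappa<2/(5-2p_0)$. This always includes $\kappa=2/3$; the previous exponent was $1/3$. The main tool is an energy estimate weighted by a local Maxwellian plus a small time-dependent algebraic tail.
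\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Part of Hilbert's sixth problem is to derive gas dynamics from kinetic theory. One expects collisions to drive \emph{any} reasonable initial distribution to local equilibrium in a time comparable to the Knudsen number $\ve$. The gas should then follow the Euler equations for as long as their solution is smooth. In this paper we prove this for Coulomb collisions.

For $x,v\in\R^3$ we consider
\begin{equation}\label{VML}
\begin{aligned}
&\pa_tF+v\cdot\na_xF-q(E+v\times B)\cdot\na_vF=\ve^{-1}\CC(F,F),\\
&\pa_tE-\na_x\times B=4\pi q\int vF\,dv,\qquad \pa_tB+\na_x\times E=0,\\
&\na_x\cdot E=4\pi q\Big(1-\int F\,dv\Big),\qquad\na_x\cdot B=0.
\end{aligned}
\end{equation}
For $q=1$ this is the Vlasov-Maxwell-Landau (VML) system. For $q=0$ we always take $E=B=0$, and it is the Landau equation. The collision operator is
\begin{equation}\label{coll}
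\CC(g,f)=\na_v\cdot\big(A[g]\na_vf-f\,\na_v\cdot A[g]\big)=A[g]:\na_v^2f+8\pi gf,
\end{equation}
where $A[g]=\phi*_vg$ and $\phi(z)=|z|^{-1}(I-z\otimes z/|z|^2)$. We put $\CL_Ff=\CC(F,f)+\CC(f,F)$.

\subsection{Hilbert expansions}
Write $Z=(E,B)$, $\bF=(F,Z)$ and $K[Z]=q(E+v\times B)$. We identify a scalar function $f$ with $(f,0)$, and $\CC$ acts on first components. The evolution equations in \eqref{VML} read
\begin{equation}\label{abs}
\pa_t\bF=\bT\bF+\bN(\bF,\bF)+\ve^{-1}\CC(\bF,\bF),\qquad\bF(0)=\bF_\ini=(F_\ini,Z_\ini),
\end{equation}
where
\[
\bT\bF=\Big(-v\cdot\na_xF,\ \na_x\times B+4\pi q\int vF\,dv,\ -\na_x\times E\Big),\qquad\bN(\bF,\bF')=K[Z]\cdot\na_vF'.
\]
The two constraints are propagated by \eqref{abs}. We approximate the solution by
\begin{equation}\label{exp}
\bF^{(k)}(t)=\sum_{n=0}^k\ve^n\big(\bF_n(t)+\bG_n(t/\ve)\big).
\end{equation}
The Hilbert coefficients $\bF_n=(F_n,Z_n)$ are required to satisfy $\CC(F_0,F_0)=0$ and
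\begin{equation}\label{outer}
\bR_n:=\pa_t\bF_n-\bT\bF_n-\sum_{i+j=n}\bN(\bF_i,\bF_j)=\sum_{i+j=n+1}\CC(F_i,F_j),\qquad n\ge0.
\end{equation}
In the fast time $s=t/\ve$, the formal series $\sum\ve^n\bF_n(\ve s)$ has the coefficients $\bJ_n(s)=\sum_{j\le n}\frac{s^j}{j!}\pa_t^j\bF_{n-j}(0)$. Set $\CC_{ij}=\CC(\bJ_i+\bG_i,\bJ_j+\bG_j)-\CC(\bJ_i,\bJ_j)$, and define $\bN_{ij}$ in the same way. With $\bG_{-1}=0$, the initial layer is determined by
\begin{gather}
\pa_s\bG_n=\sum_{i+j=n}\CC_{ij}+\bT\bG_{n-1}+\sum_{i+j=n-1}\bN_{ij},\qquad\bG_n(\infty)=0,\label{inner}\\
\bF_0(0)+\bG_0(0)=\bF_\ini,\qquad\bF_n(0)+\bG_n(0)=0\quad(n\ge1).\label{match}
\end{gather}

\subsection{Notations}
Constants in $\lesssim$ and $O(\cdot)$ are independent of $\ve$. The symbol $O(\ve^\infty)$ means $O(\ve^N)$ for every $N$. Let $\jv=(1+|v|^2)^{1/2}$, let $(\cdot,\cdot)$ be the $L^2_v$ product, fix $\bar\theta>0$, and put
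\[
M_{[\rho,u,\theta]}=\frac{\rho}{(2\pi\theta)^{3/2}}e^{-|v-u|^2/2\theta},\qquad\mu=M_{[1,0,\bar\theta]},\qquad\bar\bF=(\mu,0),\qquad\sigma=A[\mu].
\]
A family of Maxwellians is called \emph{compact} if its parameters lie in a compact subset of $\{\rho>0,\theta>0\}$. For functions of $v$ and $\ell\in\R$ we use
\begin{gather*}
|f|_\ell=|\jv^\ell f|_{L^2},\qquad|f|_{H^r_\ell}=|\jv^\ell f|_{H^r},\qquad[f]_\ell=\sup_v\ \jv^\ell\sum_{|\beta|\le2}|\pa_v^\beta f|,\\
|f|_{D,\ell}^2=\int\jv^{2\ell}\big(\sigma\na f\cdot\na f+f^2\big)dv,\qquad|S|_{D',\ell}=\sup\{(S,h):|h|_{D,-\ell}\le1\}.
\end{gather*}
The Schwartz spaces on $\R^3_v$ and on $[0,\infty)_s\times\R^3_v$ are $\CS$ and $\CS^+$. With $\psi=(1,v,|v|^2/2)$, let $\CS_0=\{f\in\CS:\int\psi f\,dv=0\}$. The conservation laws say that $\CL_Ff\in\CS_0$ for all $F,f\in\CS$.

The space $X^m$ of pairs $\ff=(f(x,v),Y(x))$ has the norm
\[
\|\ff\|_m=\sum_{|\alpha|\le m}\|\jv^m\pa^\alpha_{x,v}f\|_{L^2_{x,v}}+\|Y\|_{H^m},
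\]
and $X^\infty=\bigcap_mX^m$. A \emph{layer} is a smooth map $[0,\infty)\to X^\infty$ that decays, with all its derivatives, faster than any power of $s$.

\subsection{Solutions of fluid equations}
Let $\Pi\bF=(\int\psi F\,dv,Z)\in\R^{11}$ and $\bar U=\Pi\bar\bF$. For $U=(\rho,\rho u,\frac12\rho|u|^2+\frac32\rho\theta,Z)$ put $\bM(U)=(M_{[\rho,u,\theta]},Z)$, so that $\Pi\bM(U)=U$. If $\bF_0=\bM(U)$, then $\Pi\bR_0=0$ is the Euler ($q=0$) or Euler-Maxwell ($q=1$) system
\begin{equation}\label{EM}
\begin{aligned}
&\pa_t\rho+\na\cdot(\rho u)=0,\qquad\pa_t\theta+u\cdot\na\theta+\tfrac23\theta\,\na\cdot u=0,\\
&\pa_tu+u\cdot\na u+\rho^{-1}\na(\rho\theta)=-q(E+u\times B),\\
&\pa_tE-\na\times B=4\pi q\rho u,\qquad\pa_tB+\na\times E=0.
\end{aligned}
\end{equation}
It is symmetrized by the direct sum $\Sigma(U)$ of the Hessian of the entropy $\int M\log M\,dv$ and $(4\pi\bar\theta)^{-1}I_6$. Hence the classical theory \cite{Majda} applies.

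\begin{proposition}\label{fluid}
Let $U(0)-\bar U\in H^\infty$, with $\rho(0)$ and $\theta(0)$ bounded below by positive constants. Then \eqref{EM} has a unique maximal solution $U\in\bar U+C^\infty([0,t^*);H^\infty)$, $0<t^*\le\infty$, whose density and temperature have positive lower bounds on compact time intervals. The system linearized at $U$ is solvable in $C^\infty([0,t^*);H^\infty)$ for sources in that class and data in $H^\infty$.
\end{proposition}

We always take $U(0)=\Pi\bF_\ini$. Since $F_\ini\ge0$ will be bounded, a lower bound on the initial density implies one on the initial temperature.

\subsection{Main results}

\begin{theorem}[Hilbert expansion for arbitrary data]\label{thm1}
Let $q\in\{0,1\}$. Assume that
\begin{itemize}
\item $\bF_\ini-\bar\bF\in X^\infty$, and $\bF_\ini$ satisfies the constraints in \eqref{VML};
\item $F_\ini\ge0$ and $\inf_x\int F_\ini\,dv>0$.
\end{itemize}
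Then \eqref{outer}--\eqref{match} has a solution on $[0,t^*)$ in which $\bF_0=\bM(U)$ and every $\bG_n$ is a layer. For each $\tau<t^*$ and $m\ge11$ there is $\ve_0>0$ such that, for $0<\ve\le\ve_0$, the system \eqref{VML} has a unique solution $\bF^\ve\in\bar\bF+C([0,\tau];X^m)$ with $\bF^\ve(0)=\bF_\ini$ and $F^\ve\ge0$. For every $k\ge0$,
\begin{equation}\label{res1}
\sup_{0\le t\le\tau}\|\bF^\ve(t)-\bF^{(k)}(t)\|_m\le C_k\ve^{k+1}.
\end{equation}
In particular, for $0\le t\le\tau$ and every $j$,
\[
\|\bF^\ve(t)-\bM(U(t))\|_m\le C\ve+C_j(1+t/\ve)^{-j},\qquad\|\Pi\bF^\ve(t)-U(t)\|_{H^m}\le C\ve.
\]
\end{theorem}

The rate $\ve$ for $\bF^\ve$ is optimal: by \eqref{outer} with $n=0$, the coefficient $F_1(t,x,\cdot)$ is nonzero wherever $\na\theta\ne0$.

\begin{theorem}[Long-time Hilbert expansion of the VML system]\label{thm2}
In addition, assume that $q=1$, $t^*=\infty$ and
\begin{equation}\label{decay}
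\|U(t)-\bar U\|_{W^{1,\infty}}\le C(1+t)^{-p_0}\quad\text{for some }p_0\in(1,\tfrac32].
\end{equation}
Let $0<\kappa<2/(5-2p_0)$ and $m\ge11$. Then for small $\ve$ the solution exists in the same class on $[0,\ve^{-\kappa}]$, and there is $\vartheta>0$ such that, for every $k\ge0$,
\begin{equation}\label{res2}
\|\bF^\ve(t)-\bF^{(k)}(t)\|_m\le C_k\,\ve^{1+\vartheta k}(1+t),\qquad0\le t\le\ve^{-\kappa}.
\end{equation}
\end{theorem}

The constant in \eqref{decay} need not be small. The flows of Ionescu--Pausader \cite{IP}, as recalled in \cite[Proposition 1.2]{LLXZ}, satisfy \eqref{decay}. The hypothesis concerns only the moments of $F_\ini$ and the fields, so the initial layer may still be large.

Our norms have algebraic weights, whereas \cite{LLXZ} measures the error with the stronger weight $F_0^{-1/2}$. For general data that weight cannot be kept.

\begin{proposition}\label{gauss}
In Theorem \ref{thm1}, let $q=0$ and let $F_\ini$ be a local Maxwellian with $\sup\theta(0,\cdot)>2\inf\theta(0,\cdot)$. Then for each fixed $\ve\le\ve_0$,
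\[
\lim_{t\downarrow0}\big\|F_0^{-1/2}(F^\ve-F_0)(t)\big\|_{L^2_{x,v}}=\infty.
\]
\end{proposition}

\begin{remark}
Formally, viscosity acts at leading order when $t\sim\ve^{-1}$, so $\kappa<1$ is the natural range. Theorem \ref{thm2} approaches it as $p_0$ approaches the linear decay rate $3/2$. We do not know whether every $\kappa<1$ is admissible when $p_0$ is close to $1$. We have not tried to minimize the regularity or the velocity decay of the data.
\end{remark}

\subsection{Literature}
For the cutoff Boltzmann equation, the Euler limit was proved for analytic data near equilibrium by Nishida \cite{Nishida}, and with an initial layer by Ukai--Asano \cite{UA}. Caflisch \cite{Caflisch} justified the Hilbert expansion by splitting the remainder into a bulk and a tail, and Lachowicz \cite{Lachowicz} added initial layers to that expansion. Guo--Jang--Jiang \cite{GJJ} gave an $L^2$--$L^\infty$ proof under a condition of moderate temperature variation. Guo--Jang \cite{GJ} reached times $\ve^{-\kappa}$, $\kappa<1/2$, for the Vlasov-Poisson-Boltzmann system. The Vlasov-Maxwell-Boltzmann system near equilibrium is treated in \cite{DYY2}.

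The closest work is that of Lei--Liu--Xiao--Zhao \cite{LLXZ,LLXZ2}. They justify the Hilbert expansion for \eqref{VML} when the fluid solution has small amplitude and the datum agrees with the expansion up to $O(\ve^3)$. For the VML system they reach $t\le\ve^{-1/3}$. Duan--Yang--Yu \cite{DYY} obtain the Euler limit of the Landau equation in a perturbative setting by a macro-micro decomposition, and Ouyang--Wu--Xiao \cite{OWX} treat the relativistic models. Duan--Li \cite{DL} use Caflisch's decomposition to allow polynomial tails in the Euler limit of the non-cutoff Boltzmann equation near local Maxwellians. To our knowledge, the Euler limit for \eqref{VML} was not known for general large flows, nor for data far from local equilibrium.

A large initial layer is governed by the homogeneous Landau-Coulomb equation with large data. We use the theorem of Guillen--Silvestre \cite{GS} on its Fisher information, the well-posedness theory of He--Ji--Luo \cite{HJL}, and the entropy decay proved by Carrapatoso--Desvillettes--He \cite{CDH}.

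\subsection{Strategies and ideas}
The operator $\CL_M$ is dissipative in $L^2(M^{-1})$, but transporting this weight produces a factor $|v|^3$. Algebraic weights are compatible with transport, but for them $\CL_M$ is dissipative only at large velocities, as in Carrapatoso--Mischler \cite{CM}. We estimate the remainder in $L^2(W^{-1})$, where
\[
W=M+\delta\jv^{-2\ell},\qquad\delta=\frac{\ve}{\ve+t}.
\]
The quadratic form $(\CL_M(Wh),h)$ is linear in $W$. So the $H$-theorem survives up to an error $O(\delta)$, while the dissipation of the tail controls $|v|^3M$. This is a version of Caflisch's splitting, performed on the weight instead of the unknown, and it involves no comparison with a global Maxwellian.

The energy then grows at the rate $C/(\ve+t)$, even inside a large initial layer. This costs a fixed power of $\ve$, which is harmless because the expansion is constructed to all orders. For long times, we extract the leading secular terms of the coefficients explicitly and control the rest by Klein-Gordon Strichartz estimates.

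Section \ref{s2} contains the estimates on the collision operator and on the homogeneous equation. Theorem \ref{thm1} and Proposition \ref{gauss} are proved in Section \ref{s3}, and Theorem \ref{thm2} in Section \ref{s4}.

\section{Preliminaries}\label{s2}

Throughout this section functions do not depend on $x$. Since $\CC(g,Wh)=\na\cdot(WA[g]\na h+hJ)$ with $\na\cdot J=\CC(g,W)$, integration by parts gives
\begin{equation}\label{id}
(\CC(g,Wh),h)=-\int WA[g]\na h\cdot\na h+\frac12\int\CC(g,W)h^2 .
\end{equation}
The following bounds are of a standard type, cf.\ \cite{Guo,CM}.

\begin{lemma}\label{basic}
We have $\sigma\xi\cdot\xi\approx\jv^{-3}(|\xi|^2+|v\times\xi|^2)$ and, for $\ell\ge0$,
\begin{gather}
|A[g]\xi\cdot\xi|\lesssim|g|_4\,\sigma\xi\cdot\xi,\qquad|\CC(g,f)|\lesssim|g|_4\jv^{-1}|\na^2f|+|gf|,\label{pt}\\
|\CC(g,f)|_{\ell+3/2}\lesssim|g|_4[f]_{\ell+5},\qquad|\CC(g,f)|_{D',\ell}\lesssim|g|_4|f|_{D,\ell}.\label{tri}
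\end{gather}
If $g\ge0$, $\int g\ge c_1>0$ and $\int\jv^2g+|g|_0\le C_1$, then $A[g]\ge c_0\sigma$ with $c_0=c_0(c_1,C_1)>0$.
\end{lemma}

\begin{proof}
We start from $\phi(v-v_*)\xi\cdot\xi=|(v-v_*)\times\xi|^2|v-v_*|^{-3}$. If $|v|\ge\max(1,2|v_*|)$, this is at most $C\jv^{-3}(|v\times\xi|^2+|v_*|^2|\xi|^2)$. Otherwise it is at most $C\jv^{-3}\langle v_*\rangle^3|v-v_*|^{-1}|\xi|^2$. By Cauchy--Schwarz, $|A[g]\xi\cdot\xi|\lesssim|g|_4\jv^{-3}(|\xi|^2+|v\times\xi|^2)$.

For the lower bound let $|\xi|=1$, and choose $R$ with $\int_{B_R}g\ge c_1/2$. The set of $v_*\in B_R$ with $|(v-v_*)\times\xi|\le r$ has measure at most $2\pi r^2R$, so for small $r$ it carries mass at most $c_1/4$. On the rest of $B_R$ we have $|v-v_*|\lesssim\jv$ and $|(v-v_*)\times\xi|\ge\max(r,|v\times\xi|-R)\gtrsim1+|v\times\xi|$. This proves the assertions on $A[g]$ and $\sigma$. With \eqref{coll}, they give \eqref{pt} and the first bound in \eqref{tri}.

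Next, $|\na\cdot A[g]|\le2|z|^{-2}*|g|$. Split the kernel at $|z|=1$ and use Young's inequality on the singular part. This gives $|\na\cdot A[g]|\lesssim\jv^{-2}|g|_4+\jv^{-4}\tilde g$ with $|\tilde g|_{L^3}\lesssim|g|_4$. Hence
\[
|f\,\na\cdot A[g]|_{\ell+3/2}\lesssim|g|_4\big(|f|_\ell+|\jv^{\ell-3/2}f|_{L^6}\big)\lesssim|g|_4|f|_{D,\ell}.
\]
The second bound in \eqref{tri} now follows from the divergence form of $\CC$.
\end{proof}

Let $M$ belong to a compact family of Maxwellians. For $\ell\ge6$ and $0<\delta\le1$, set $w=\jv^{-2\ell}$, $W=M+\delta w$ and
\[
|h|_W^2=\int Wh^2,\qquad|h|_\circ^2=\int\jv^{-3}Mh^2,\qquad\CD(h)^2=\int w\big(\sigma\na h\cdot\na h+\jv^{-3}h^2\big).
\]
We have $\delta w\le W\lesssim w$ and $|\na W|\lesssim\jv^{-1}w$. Thus for $f=Wh$, uniformly in $\delta$,
\begin{equation}\label{comp}
\begin{gathered}
|f|_\ell\lesssim|h|_W\le\delta^{-1/2}|f|_\ell,\qquad|f|_{D,\ell-3/2}+|h|_{D,-\ell-3/2}\lesssim\CD(h),\\
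|f|_{D,\ell}\lesssim\CD(h)+|h|_W,\qquad|h|_{D,-\ell}\le\CD(h)+\delta^{-1/2}|h|_W.
\end{gathered}
\end{equation}
Let $\mathbf P_M$ be the orthogonal projection in $L^2(M\,dv)$ onto the span of the components of $\psi$. Guo's coercivity estimate \cite[Lemma 5 and Corollary 1]{Guo}, after translation and scaling, implies
\begin{equation}\label{gap}
(\CL_M(Mh),h)\le-c\,|h-\mathbf P_Mh|_\circ^2 .
\end{equation}
The next lemma is the key estimate. It does not require $F-M$ to be small.

\begin{lemma}\label{key}
Let $F,h\in\CS$, suppose $A[F]\ge c_0\sigma$, and put $\eta=[F-M]_{\ell+5}$. Then
\begin{equation}\label{keyeq}
(\CL_F(Wh),h)+c|h-\mathbf P_Mh|_\circ^2+c\delta\,\CD(h)^2\le C\delta|h|_\circ^2+C\frac{\eta^2}{\delta}|h|_W^2 .
\end{equation}
The constants $c,C>0$ depend only on $\ell$, $c_0$ and the family of Maxwellians.
\end{lemma}

\begin{proof}
Put $H=F-M$. By \eqref{id} and $\CC(M,M)=0$, we have $(\CL_F(Wh),h)=I_1+\delta I_2+I_3$, where
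\begin{align*}
I_1&=-\int MA[F]\na h\cdot\na h+(\CC(Mh,M),h)=(\CL_M(Mh),h)-\int MA[H]\na h\cdot\na h,\\
I_2&=-\int wA[F]\na h\cdot\na h+\frac12\int\CC(M,w)h^2+(\CC(wh,M),h),\\
I_3&=\frac12\int\CC(H,W)h^2+(\CC(Wh,H),h).
\end{align*}
By \eqref{pt}, $|(\CC(g,M),h)|\lesssim|g|_4|h|_\circ$. Also $|Mh|_4\lesssim|h|_\circ$, and $|wh|_4\le\CD(h)$ because $\ell\ge6$.

Let $I=\int M\sigma\na h\cdot\na h$. The two expressions for $I_1$ give
\[
I_1\le-c_0I+C|h|_\circ^2,\qquad I_1\le-c|h-\mathbf P_Mh|_\circ^2+C_2\eta I .
\]
Average them with the weights $\lambda=C_2\eta/(c_0+C_2\eta)$ and $1-\lambda$, so that $I$ cancels. Since $\lambda\lesssim\eta$, $|h-\mathbf P_Mh|_\circ\lesssim|h|_\circ$ and $|h|_\circ^2\lesssim|h|_W\CD(h)$, we get
\[
I_1\le-c|h-\mathbf P_Mh|_\circ^2+C\eta|h|_W\CD(h).
\]

By Lemma \ref{basic}, $\operatorname{tr}A[M]\gtrsim\jv^{-1}$ and $A[M]v\cdot v\lesssim\jv^{-1}$. Therefore
\[
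\CC(M,w)=w\Big(-\frac{2\ell\operatorname{tr}A[M]}{\jv^2}+\frac{4\ell(\ell+1)A[M]v\cdot v}{\jv^4}+8\pi M\Big)\le\jv^{-3}(-cw+CM).
\]
With Young's inequality this yields $I_2\le-c\,\CD(h)^2+C|h|_\circ^2$.

Finally, $|\CC(H,W)|\lesssim\eta(\jv M+\delta\jv^{-3}w)\lesssim\eta(W\jv^{-3}w)^{1/2}$ and $|Wh|_4\lesssim|h|_W$. By \eqref{tri}, $|I_3|\lesssim\eta|h|_W\CD(h)$. Add the three bounds and apply Young's inequality once more.
\end{proof}

For fixed $\delta$, \eqref{keyeq} is a G\aa rding inequality in every weighted space. The linear Cauchy problems below are therefore solved on bounded time intervals in the usual way: add $\nu(\Delta-|v|^2)$ to the equation ($\nu\Delta$ for the fields), solve the parabolic problem, and let $\nu\to0$. The added terms are dissipative up to $O(\nu)$ errors, so we give only the a priori estimates.

\begin{lemma}\label{lin}
Let $M$ range over a compact family and $F-M$ over a bounded subset of $\CS^+$, with $A[F(s)]\ge c_0\sigma$. Let $g_0\in\CS$ and $S\in\CS^+$ satisfy
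\begin{equation}\label{mom}
\int\psi g_0\,dv+\int_0^\infty\!\!\int\psi S\,dv\,ds=0.
\end{equation}
Then the solution of $\pa_sg=\CL_Fg+S$, $g(0)=g_0$, belongs to $\CS^+$. Each seminorm of $g$ is bounded by finitely many seminorms of $(g_0,S)$, uniformly in $F$ and $M$. Moreover, $\CL_M$ is an isomorphism of $\CS_0$, and its inverse depends smoothly on $M$.
\end{lemma}

\begin{proof}
The moments $\int\psi g(s)\,dv=-\int_s^\infty\!\int\psi S$ decay rapidly. After subtracting a combination of five fixed Schwartz functions, we may assume $g(s)\in\CS_0$. Then $\pa_v^\beta g(s)\in\CS_0$ for every $\beta$.

If $Wh\in\CS_0$, then $\int\psi Mh=-\delta\int\psi wh$, and so $|\mathbf P_Mh|_\circ\lesssim\delta\CD(h)$. For each $\ell\ge6$ we can therefore fix $\delta$ so small that the term $C\delta|h|_\circ^2$ in \eqref{keyeq} is absorbed by the left side. Put $\CE_{\beta,\ell}=\int|\pa^\beta g|^2/W\approx|\pa^\beta g|_\ell^2$. The operator $\CC$ obeys the Leibniz rule, so \eqref{tri} and \eqref{comp} give
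\[
\frac{d}{ds}\CE_{\beta,\ell}+c|\pa^\beta g|^2_{D,\ell-3/2}\le C\eta(s)^2\CE_{\beta,\ell}+C|\pa^\beta S|^2_{\ell+3/2}+C\sum_{\beta'<\beta}|\pa^{\beta'}g|^2_{D,\ell+3/2},
\]
with $\int_0^\infty\eta^2ds\le C$. Multiply by $(1+s)^j$, apply Gronwall's inequality, and write $I(\beta,j,\ell)=\int_0^\infty(1+s)^j|\pa^\beta g|^2_{D,\ell}\,ds$. Up to squares of seminorms of $(g_0,S)$,
\[
I(\beta,j,\ell-\tfrac32)\lesssim j\,I(\beta,j-1,\ell)+\sum_{\beta'<\beta}I(\beta',j,\ell+\tfrac32),
\]
where the first term is absent for $j=0$. Induction on $\beta$ and $j$, for all $\ell$ at once, bounds all these integrals. The equation then bounds the $s$-derivatives.

Take $F=M$, $S=0$ and $g_0\in\CS_0$. The decay shows that $\CL_M$ is injective on $\CS_0$, and that $-\int_0^\infty g\,ds$ is a preimage of $g_0$. Smoothness follows from $\CL_M^{-1}-\CL_{M'}^{-1}=\CL_M^{-1}\CL_{M'-M}\CL_{M'}^{-1}$.
\end{proof}

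We turn to the homogeneous equation
\begin{equation}\label{hom}
\pa_sG=\CC(G,G),\qquad G(0)=g\in\CS,\quad g\ge0,\quad g\not\equiv0.
\end{equation}
Let $M_g$ be the Maxwellian with the moments of $g$. We use three known facts.
\begin{itemize}
\item[(F1)] Problem \eqref{hom} has a unique nonnegative solution $G\in C^\infty([0,\infty);\CS)$. Global existence, uniqueness and regularity for $s>0$ are in \cite[Theorems 1.1 and 1.2]{HJL}. Regularity up to $s=0$ is the local theory in weighted Sobolev spaces, cf.\ \cite{HY}.
\item[(F2)] The Fisher information $\int|\na G|^2/G$ is nonincreasing \cite[Theorem 1.1]{GS}.
\item[(F3)] Let $M_g=M_{[1,0,1]}$, $k>19/2$ and $0<j<\frac{2k^2-25k+57}{9(k-2)}$. Then $\int G\log(G/M_g)\le C(1+s)^{-j}$, where $C$ depends only on $j$, $k$ and bounds for the entropy and the $k$-th moment of $g$ \cite[Theorem 2]{CDH}.
\end{itemize}

\begin{lemma}\label{relax}
Let $g\ge0$ range over a bounded subset of $\CS$, with $\int g\ge c_1>0$. Then the $M_g$ form a compact family, $A[G(s)]\ge c_0\sigma$, and $G-M_g$ ranges over a bounded subset of $\CS^+$.
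\end{lemma}

\begin{proof}
The first assertion holds because $g$ is uniformly bounded. Below, $P(s)$ denotes any bound $C(1+s)^C$ that is uniform in $g$.

\smallskip\noindent\underline{\it Step 1. Weighted $L^2$ bounds.}
Since $g\ge0$, Taylor's formula gives $|\na g(v)|^2\le2g(v)\sup_{B_1(v)}(|\na g|+|\na^2g|)$. So the Fisher information of $g$ is bounded. By (F2) and Sobolev's inequality, $|G(s)|_{L^3}\le C$. Hence $A[G]\ge c_0\sigma$ and $|z|^{-1}*G\le C$. For $k\ge2$, the symmetrized weak form of $\CC$ yields
\[
\frac d{ds}\int\jv^kG\lesssim\iint\frac{\jv^{k-2}+\langle v_*\rangle^{k-2}}{|v-v_*|}G(v)G(v_*)\lesssim\int\jv^{k-2}G .
\]
Thus every moment is at most $P(s)$. Interpolation with $L^3$ gives $|G|_k\le P(s)$ for all $k$.

\smallskip\noindent\underline{\it Step 2. Derivatives.}
Fix $m\ge1$ and put $y=1+|G|_{H^{m+1}_{-3/2}}$. Interpolation with Step 1 gives $|G|_{H^r_k}\le P(s)y^{r/(m+1)}$ for $0\le r<m+1$ and all $k$. Let $|\beta|\le m$. By \eqref{id} with $W=1$ and the embedding $H^{1/2}\subset L^3$,
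\[
(\CC(G,\pa^\beta G),\pa^\beta G)\le-c|\na\pa^\beta G|_{-3/2}^2+C|G|_{L^3}|G|_{H^{m+1/2}}^2 .
\]
Let $\beta'\le\beta$ and $j=|\beta'|\ge1$. Since $|\hat\phi(\xi)|\lesssim|\xi|^{-2}$, we have $|A[\pa^{\beta'}G]|_{L^\infty}\lesssim|G|_{H^{j-1/4}}$ and $|\na\cdot A[\pa^{\beta'}G]|_0\lesssim|G|_{H^{j-1}}$. Hence
\[
|(\CC(\pa^{\beta'}G,\pa^{\beta-\beta'}G),\pa^\beta G)|\lesssim\Big(|G|_{H^{j-1/4}}|G|_{H^{m-j+1}_{3/2}}+|G|_{H^{j-1}}|G|_{H^{m-j+7/4}_{3/2}}\Big)y .
\]
Summing, we find $\frac d{ds}\sum_{|\beta|\le m}|\pa^\beta G|_0^2+cy^2\le P(s)\,y^{2-1/(4m+4)}$. By Young's inequality, $|G|_{H^m}\le P(s)$.

\smallskip\noindent\underline{\it Step 3. Decay.}
By (F3), rescaled, and the Csisz\'ar--Kullback inequality, $|G-M_g|_{L^1}$ decays faster than any power of $s$, uniformly in $g$. Every Schwartz seminorm of $G-M_g$ is at most $P(s)$. By interpolation each of them also decays faster than any power. The $s$-derivatives are controlled by the equation.
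\end{proof}

\section{Hilbert expansion for arbitrary data}\label{s3}

In this section $\bF_\ini$ satisfies the assumptions of Theorem \ref{thm1}.

\subsection{The coefficients}

\begin{lemma}\label{coef}
The system \eqref{outer}--\eqref{match} has a solution such that $\bF_0=\bM(U)$, $\bF_n\in C^\infty([0,t^*);X^\infty)$ for $n\ge1$, and every $\bG_n$ is a layer. Moreover $\Pi\bG_0=0$.
\end{lemma}

\begin{proof}
\noindent\underline{\it Step 1. The leading layer.}
Let $G(s,x,\cdot)$ solve \eqref{hom} with datum $F_\ini(x,\cdot)$. Put $M_0=F_0(0)$, $G_0=G-M_0$ and $\bG_0=(G_0,0)$. By Lemma \ref{relax}, $G_0(\cdot,x,\cdot)$ is bounded in $\CS^+$ uniformly in $x$. It solves $\pa_sG_0=\CL_{(G+M_0)/2}G_0$, so Lemma \ref{lin} shows that its seminorms also belong to $L^2_x$.

The difference of two solutions $G,G'$ of \eqref{hom} solves the linear equation with operator $\CL_{(G+G')/2}$. The linear estimates on bounded intervals, applied to difference quotients, therefore show that $G$ is smooth in $x$. Differentiate $\pa_sG_0=\CL_{M_0}G_0+\CC(G_0,G_0)$. Then $(\pa_s-\CL_G)\pa_x^\alpha G_0$ is a linear combination of the terms
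\[
\CL_{\pa^{\alpha-\alpha'}M_0}\pa^{\alpha'}G_0\quad(\alpha'<\alpha),\qquad\CL_{\pa^{\alpha-\alpha'}G_0}\pa^{\alpha'}G_0\quad(0<\alpha'<\alpha).
\]
These terms and the initial value have zero moments. By Lemma \ref{lin} and induction, all $\CS^+$ seminorms of $\pa^\alpha_xG_0$ lie in $L^2_x\cap L^\infty_x$. So $\bG_0$ is a layer.

\smallskip\noindent\underline{\it Step 2. The Hilbert coefficient of order $n\ge1$.}
Suppose that the terms of order less than $n$ are known and that $\Pi\bR_{n-1}=0$. We set
\begin{equation}\label{Fn}
\bF_n=\bM'(U)U_n+F_n^\perp,\qquad F_n^\perp=\CL_{F_0}^{-1}\Big(\bR_{n-1}-\sum_{i+j=n,\ i,j\ge1}\CC(F_i,F_j)\Big).
\end{equation}
The operator $\CL_{F_0}$ vanishes on the range of $\bM'(U)$, so \eqref{outer} holds at order $n-1$. The condition $\Pi\bR_n=0$ is the system \eqref{EM}, linearized at $U$, for the unknown $U_n=\Pi\bF_n$, with the known source
\begin{equation}\label{Sn}
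Q_n=\Pi\bT F_n^\perp+\sum_{i+j=n,\ i,j\ge1}\Pi\bN(\bF_i,\bF_j).
\end{equation}
Here we used $\Pi\bN(\bF_0,F_n^\perp)=0$. By Proposition \ref{fluid}, only $U_n(0)\in H^\infty$ remains to be chosen.

\smallskip\noindent\underline{\it Step 3. The layer of order $n\ge1$.}
Equation \eqref{inner} has the form $\pa_s\bG_n=\CL_GG_n+\bS_n$. Every term of $\bS_n$ contains some $\bG_j$ with $j<n$, so $\bS_n$ is a layer. The only term that involves $\bF_n$ is $\CL_{G_0}F_n(0)$, which has zero moments. Thus $\Pi\bS_n$ is already known, and we choose
\[
U_n(0)=\int_0^\infty\Pi\bS_n\,ds.
\]
This determines $\bF_n$, and with it $\bS_n$ and $\bG_n(0)=-\bF_n(0)$. The field component of $\bG_n$ is that of $-\int_s^\infty\bS_n$. For the kinetic component, \eqref{mom} holds at every $x$. Differentiation in $x$ adds the sources $\CL_{\pa^{\alpha-\alpha'}G}\pa^{\alpha'}G_n$, $\alpha'<\alpha$, which have zero moments. As in Step 1, Lemma \ref{lin} shows that $\bG_n$ is a layer.
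\end{proof}

\subsection{The remainder}
To treat both theorems together, we work on an interval $[0,\tau_\ve]\subset[0,t^*)$ with $\tau_\ve\le\ve^{-1}$. For $\ff=(f,Y)$ put
\[
\{\ff\}_m(t)=\sum_{|\alpha|\le m}\sup_{x,v}\big(\jv^m|\pa^\alpha_{t,x,v}f|+|\pa^\alpha_{t,x,v}Y|\big).
\]
We assume that there is $\vartheta\in(0,1]$ such that the following hold for all $j,m\ge0$ and $n\ge1$.
\begin{itemize}
\item[(H1)] On $[0,\tau_\ve]$, the Maxwellians $F_0(t,x,\cdot)$ stay in a fixed compact family, $\|\pa_t^j(\bF_0-\bar\bF)\|_m\lesssim1$, and $\|\ve^n\pa_t^j\bF_n\|_m\lesssim\ve^{\vartheta n}$.
\item[(H2)] $\int_0^{\tau_\ve}(1+t)\big(\{\bF_0-\bar\bF\}_m^2+\{\ve^n\bF_n\}_m^2\big)dt\lesssim1$.
\end{itemize}
Set $\omega(t)=(\ve+t)^{-1}$. Note that $\omega\ge\ve/2$ and $\int_0^{\tau_\ve}\omega\lesssim|\log\ve|$. The \emph{residual} of a function is the left side of \eqref{abs} minus the right side.

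\begin{lemma}\label{app}
Under {\rm(H1)} and {\rm(H2)}, for small $\ve$ there are $\bF^a=(F^a,Z^a)$ with $\bF^a(0)=\bF_\ini$, and a local Maxwellian $M=M_{[\rho^a,u^a,\theta^a]}$ with values in a fixed compact family, such that:
\begin{itemize}
\item[(i)] In every $X^m$, uniformly on $[0,\tau_\ve]$, $\bF^a-\bF^{(k)}=O(\ve^{\vartheta(k+1)})$ for each $k$, and the residual $\mathbf r$ of $\bF^a$ is $O(\ve^\infty)$.
\item[(ii)] $A[F^a]\ge c_0\sigma$.
\item[(iii)] For each $\ell$ there is a function $b(t)\ge\omega(t)$ with $\int_0^{\tau_\ve}b^2/\omega\,dt\lesssim|\log\ve|$ and
\[
|Z^a|+|u^a|+|\theta^a-\bar\theta|+|\na_{t,x}(\rho^a,u^a,\theta^a)|+\ve^{-1}[F^a-M]_{\ell+5}\le b(t).
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{outer} and (H1), the residual of $\sum_{n\le k}\ve^n\bF_n$ is $O(\ve^{\vartheta k-1})$. By Taylor's formula,
\[
\sum_{n\le k}\ve^n\bF_n(\ve s)=\sum_{n\le k}\ve^n\bJ_n(s)+O\big(\ve^{\vartheta(k+1)}(1+s)^{k+1}\big).
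\]
In the residual of $\bF^{(k)}$, this error is always multiplied by a layer. So \eqref{inner} shows that the residual of $\bF^{(k)}$ is also $O(\ve^{\vartheta k-1})$.

We now use Borel summation. Let $k(\ve)\to\infty$ so slowly that the constants in (H1) and the norms $\sup_s(1+s)\|\bG_n(s)\|_m$, summed over $j,m,n\le k(\ve)$, total at most $\ve^{-\vartheta}$. Put $\bF^a=\bF^{(k(\ve))}$ and $\bF^o=\sum_{n\le k(\ve)}\ve^n\bF_n$. In either sum, the terms with $n>k$ add up to $O(\ve^{\vartheta(k+1)})$; for $\bF^o$ this also holds for time derivatives. This proves (i), and shows that the residual of $\bF^o$ is $O(\ve^\infty)$ as well.

In the norm $|\cdot|_4$, uniformly in $x$, we have $F^a=G(t/\ve)+o(1)$ for $t\le\sqrt\ve$, and $F^a=F_0(t)+o(1)$ for $t\ge\sqrt\ve$. Lemmas \ref{basic} and \ref{relax} give (ii).

Let $M$ be the Maxwellian with the moments of $F^o$, and put $b_m=\omega+\{\bF^o-\bar\bF\}_m$. The terms of $\bF^o$ with $n>1/\vartheta$ contribute $O(\ve)=O(\omega)$ to $b_m$. Hence (H2) gives $\int b_m^2/\omega\lesssim|\log\ve|$. The difference $H=F^o-M$ lies in $\CS_0$, is $O(\ve^\vartheta)$ in $\CS$, and satisfies
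\[
\CL_MH+\CC(H,H)=\CC(F^o,F^o)=\ve\big(\pa_t+v\cdot\na_x-K[Z^o]\cdot\na_v\big)F^o+O(\ve^\infty).
\]
By Lemma \ref{lin}, for each seminorm $\mathfrak p$ of $\CS$ there are a seminorm $\mathfrak p'$ and an index $m$ with $\mathfrak p(H)\lesssim\ve b_m+\ve^\vartheta\mathfrak p'(H)$. Finitely many iterations give $\mathfrak p(H)\lesssim\ve b_{m'}+\ve^2\lesssim\ve b_{m'}$. Finally, $\bF^a-\bF^o=O((1+t/\ve)^{-1})=O(\ve\omega)$. So (iii) holds with $b=Cb_m$ for large $C$ and $m$.
\end{proof}

For $\ff=(f,Y)$, $Y=(Y_E,Y_B)$, and a source $\bS=(S,S')$, consider the linear problem
\begin{equation}\label{linear}
\pa_t\ff=\bT\ff+K[Z^a+\tilde Y]\cdot\na_vf+K[Y]\cdot\na_vF^a+\ve^{-1}\CL_{F^a}f+\bS,\qquad\ff(0)=0.
\end{equation}
The sum $\bF^a+\ff$ solves \eqref{abs} exactly when \eqref{linear} holds with $\tilde Y=Y$ and $\bS=\ve^{-1}\CC(f,f)-\mathbf r$. On $[0,\tau_\ve]$ define
\begin{gather*}
\|\ff\|_{(\ell)}=\big\||f|_\ell+|Y|\big\|_{L^\infty_tL^2_x}+\big\||f|_{D,\ell}\big\|_{L^2_{t,x}},\qquad\|\bS\|'_{(\ell)}=\big\||S|_{D',\ell}+|S'|\big\|_{L^2_{t,x}},\\
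\tn{\ff}=\sum_{|\alpha|\le m}\|\pa^\alpha_{x,v}\ff\|_{(4m-3|\alpha|)},\qquad\tn{\bS}'=\sum_{|\alpha|\le m}\|\pa^\alpha_{x,v}\bS\|'_{(4m-3|\alpha|)}.
\end{gather*}

\begin{proposition}\label{stab}
Assume {\rm(H1)} and {\rm(H2)}, and let $m\ge11$. There is $L>0$ such that the following holds for small $\ve$. If $\tilde Y\in C([0,\tau_\ve];H^\infty)$, $\sup_t\|\tilde Y\|_{H^m}\le\ve$ and $\bS\in C([0,\tau_\ve];X^\infty)$, then the solution $\ff\in C([0,\tau_\ve];X^\infty)$ of \eqref{linear} satisfies
\begin{equation}\label{loss}
\|\ff\|_{(m)}\le\ve^{-L}\|\bS\|'_{(m)},\qquad\tn{\ff}\le\ve^{-L}\tn{\bS}'.
\end{equation}
\end{proposition}

\begin{proof}
\noindent\underline{\it Step 1. Basic energy estimate.}
Fix $\ell\ge6$, take $M$ and $b$ from Lemma \ref{app}, and set
\[
\delta=\ve\omega(t),\qquad W=M+\delta w,\qquad f=Wh,\qquad\CE(t)=\iint Wh^2+\frac{\|Y\|_{L^2}^2}{4\pi\bar\theta}.
\]
Write $\CD^2=\int\CD(h)^2dx$. The vector field $\mathcal T=\pa_t+v\cdot\na_x-K[Z^a+\tilde Y]\cdot\na_v$ is divergence free, and $h\,\mathcal T(Wh)=\frac12\mathcal T(Wh^2)+\frac12h^2\mathcal TW$. Therefore
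\begin{align*}
\frac12\CE'={}&\frac1\ve\iint h\,\CL_{F^a}(Wh)-\frac12\iint h^2\,\mathcal TW\\
&+\iint\Big(K[Y]\cdot\na_vF^a+\frac q{\bar\theta}\,Y_E\cdot v\,W\Big)h+\iint Sh+\frac1{4\pi\bar\theta}\int S'\cdot Y .
\end{align*}
By Lemma \ref{key} with $\eta\le\ve b$, the first term is at most $-c\omega\CD^2+C(\omega+b^2/\omega)\CE$.

For the second term, note that $|\tilde Y|\lesssim\ve\lesssim b$, $|\delta'|=\omega\delta$ and $(v\times B)\cdot\na_vw=0$ for every $B$. Hence $|\mathcal TW|\lesssim b(\jv^3M+\delta w)$. Since $\jv^6M\lesssim\jv^{-3}w$, the second term is at most $Cb(\CE^{1/2}\CD+\CE)$.

In the third term the leading parts cancel, because
\[
K[Y]\cdot\na_vM=-q\,\bar\theta^{-1}Y_E\cdot v\,M+O(b|Y|\jv M).
\]
This error and the contributions of $F^a-M$ and $\delta w$ are bounded by $C(b+\ve b+\delta)\|Y\|_{L^2}\CD\lesssim b\,\CE^{1/2}\CD$.

By \eqref{comp}, $(S,h)\le|S|_{D',\ell}(\CD(h)+\delta^{-1/2}|h|_W)$. Using Young's inequality and $\omega\le b$, we arrive at
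\[
\CE'+c\omega\CD^2\le C\frac{b^2}\omega\CE+\frac C{\omega\delta}\big\||S|_{D',\ell}+|S'|\big\|_{L^2_x}^2 .
\]
Here $\exp(C\int b^2/\omega)\le\ve^{-C'}$, $\omega\ge\ve/2$ and $\delta\ge\ve^2/2$. By Gronwall's inequality and \eqref{comp},
\begin{equation}\label{L2}
\|\ff\|_{(\ell)}\le\ve^{-L_\ell}\|\bS\|'_{(\ell)}.
\end{equation}

\smallskip\noindent\underline{\it Step 2. Derivatives.}
Order the multi-indices by length, and those of equal length by the number of $v$-derivatives. Let $\ell=4m-3|\alpha|$. Then $\pa^\alpha\ff$ solves \eqref{linear} with source $\pa^\alpha\bS$ plus commutators. We check that each commutator is bounded in $\|\cdot\|'_{(\ell)}$ by a power of $\ve^{-1}$ times the terms of $\tn{\ff}$ that precede $\alpha$.
\begin{itemize}
\item $[\pa^\alpha,v\cdot\na_x]f$ has the same order as $\pa^\alpha f$ and fewer $v$-derivatives.
\item $\ve^{-1}\CL_{\pa^{\alpha'}F^a}\pa^{\alpha-\alpha'}f$, $\alpha'\ne0$, is controlled by \eqref{tri}.
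\item The commutators from $K[Y]\cdot\na_vF^a$ contain fewer than $|\alpha|$ derivatives of $Y$.
\item If $\alpha$ contains a $v$-derivative, the field component of $\pa^\alpha\ff$ is zero, and its equation needs the source $-4\pi q(\int v\,\pa^\alpha f\,dv,0)$. After integration by parts in $v$, this is of lower order.
\item For $\alpha'\ne0$, the term $\pa^{\alpha'}K[Z^a+\tilde Y]\cdot\na_v\pa^{\alpha-\alpha'}f$ is a divergence in $v$. Its norm $|\cdot|_{D',\ell}$ is at most $C|\pa^{\alpha'_x}(Z^a+\tilde Y)|\,|\pa^{\alpha-\alpha'}f|_{\ell+5/2}$, where $\alpha'_x$ is the $x$-part of $\alpha'$. If $|\alpha'|\le m-2$, put the first factor in $L^\infty_x$. Otherwise put the second factor in $L^\infty_x$, at the cost of two $x$-derivatives. In both cases fewer than $|\alpha|$ derivatives fall on $f$, so the weight $\ell+3$ is available.
\end{itemize}
Now \eqref{loss} follows from \eqref{L2} by induction on $\alpha$.
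\end{proof}

\begin{proposition}\label{nonlin}
Assume {\rm(H1)} and {\rm(H2)}, and let $m\ge11$. For small $\ve$, problem \eqref{abs} has a unique solution $\bF^\ve\in\bar\bF+C([0,\tau_\ve];X^m)$ with $F^\ve\ge0$. It satisfies $\sup_t\|\bF^\ve-\bF^{(k)}\|_m\lesssim\ve^{\vartheta(k+1)}$ for every $k$.
\end{proposition}

\begin{proof}
\noindent\underline{\it Step 1. Existence.}
We have $\tn{\CC(f,f)}'\lesssim\tn{\ff}^2$. To see this, apply \eqref{tri} to $\CC(\pa^{\alpha'}f,\pa^{\alpha-\alpha'}f)$. If $|\alpha'|\le m-2$, put the first factor in $L^\infty_{t,x}$. Otherwise $|\alpha-\alpha'|+2\le|\alpha|$, and we put the second factor in $L^2_tL^\infty_x$.

Let $\ff^0=0$, and let $\ff^{n+1}$ solve \eqref{linear} with $\tilde Y=Y^n$ and $\bS=\ve^{-1}\CC(f^n,f^n)-\mathbf r$. As long as $\tn{\ff^n}\le\ve^{L+2}$, estimate \eqref{loss} gives
\[
\tn{\ff^{n+1}}\le C\ve\tn{\ff^n}+\ve^{-L}\tn{\mathbf r}'.
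\]
So $\tn{\ff^n}\le2\ve^{-L}\tn{\mathbf r}'=O(\ve^\infty)$ for all $n$. The difference $\ff^{n+1}-\ff^n$ solves \eqref{linear} with $\tilde Y=Y^n$ and the source
\[
\ve^{-1}\CC(f^n,f^n-f^{n-1})+\ve^{-1}\CC(f^n-f^{n-1},f^{n-1})+K[Y^n-Y^{n-1}]\cdot\na_vf^n .
\]
Its norm $\|\cdot\|'_{(m)}$ is at most $C\ve^{L+1}\|\ff^n-\ff^{n-1}\|_{(m)}$, so the sequence converges in $\|\cdot\|_{(m)}$. If we run the argument with $m+1$ in place of $m$ and interpolate, we obtain convergence in $C([0,\tau_\ve];X^m)$. The limit $\ff$ is $O(\ve^\infty)$, and $\bF^\ve=\bF^a+\ff$ solves \eqref{abs}. The error bound follows from Lemma \ref{app}(i).

\smallskip\noindent\underline{\it Step 2. Nonnegativity.}
By \eqref{pt} and Lemma \ref{app}(ii), $A[F^\ve]\ge0$. Test the equation with $h=\min(F^\ve,0)$, which satisfies $|h|\le|F^\ve-\mu|$. This gives
\[
\frac\ve2\frac d{dt}\iint h^2=-\iint A[F^\ve]\na_vh\cdot\na_vh+4\pi\iint F^\ve h^2\le0.
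\]
Hence $h=0$.

\smallskip\noindent\underline{\it Step 3. Uniqueness.}
The difference $(f,Y)=\bF-\bF'$ of two solutions in the stated class satisfies
\[
(\pa_t+v\cdot\na_x-K[Z]\cdot\na_v)f=K[Y]\cdot\na_vF'+\ve^{-1}\CC(F,f)+\ve^{-1}\CC(f,F').
\]
Test with $f/w$, where $w=\jv^{-12}$, and use \eqref{id} with $W=w$. We have $A[F]\ge0$ and $|\CC(F,w)|+|K[Z]\cdot\na_vw|\le Cw$. Also $[F']_{11}$ is bounded, so the first bound in \eqref{tri} applies to $\CC(f,F')$. Together with the Maxwell energy identity, this gives a linear Gronwall inequality for $\iint f^2/w+\int|Y|^2$, which therefore vanishes.
\end{proof}

\subsection{Proofs of Theorem \ref{thm1} and Proposition \ref{gauss}}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $\tau_\ve=\tau<t^*$, Lemma \ref{coef} gives (H1) and (H2) with $\vartheta=1$. Proposition \ref{nonlin} yields the solution and \eqref{res1}. The last two bounds follow from the case $k=0$, since $\bG_0$ is a layer and $\Pi\bG_0=0$.
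\end{proof}

\begin{proof}[Proof of Proposition \ref{gauss}]
Fast particles carry the tail of the hot region into the cold region. We show this with a barrier of the kind used in \cite{HST}. Choose $x_0\ne x_1$, a small $r>0$ and $\theta_0>2\theta_1$ such that $\theta(0,\cdot)\ge\theta_0$ on $B_r(x_0)$ and $\theta\le\theta_1$ on $[0,r]\times B_r(x_1)$. For small $t_0\in(0,r)$ put $v_0=(x_1-x_0)/t_0$ and
\[
\Psi=d\,\big(1-r^{-2}|x-x_0-tv|^2-|v-v_0|^2-C_\ve t\big),\qquad d=\inf_{B_r(x_0)\times B_1(v_0)}F_\ini .
\]
Let $\mathcal H=\pa_t+v\cdot\na_x-\ve^{-1}A[F^\ve]:\na_v^2$. By \eqref{coll}, $\mathcal HF^\ve\ge0$. Since $A[F^\ve]$ is bounded, $\mathcal H\Psi<0$ for $t\le r$ if $C_\ve$ is large, independently of $t_0$. Moreover $\Psi\le F^\ve$ at $t=0$, and $\{\Psi\ge0,\ 0\le t\le t_0\}$ is compact. The maximum principle gives $F^\ve\ge\Psi$.

Thus, for small $t_0$, on $B_{r/4}(x_1)\times B_{1/4}(v_0)$ we have
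\[
F^\ve(t_0)\ge\frac d2\ge e^{-|v_0|^2/2\theta_0-C|v_0|},\qquad F_0(t_0)\le e^{-|v_0|^2/2\theta_1+C|v_0|}.
\]
The squared norm is therefore at least $c\exp\big((\frac1{2\theta_1}-\frac1{\theta_0})|v_0|^2-C|v_0|\big)$. This tends to infinity as $t_0\to0$.
\end{proof}

\section{Long-time Hilbert expansion for the VML system}\label{s4}

We now assume the hypotheses of Theorem \ref{thm2}. Fix $p\in(1,p_0)$ so close to $p_0$ that $\gamma\kappa<1$, where
\[
\gamma=\tfrac52-p\in(1,\tfrac32).
\]
For $n\ge1$ put $e_n=\gamma n-\frac12$, so that $e_n>\frac12$. By Proposition \ref{nonlin}, it remains to control the growth of the Hilbert coefficients.

\subsection{The coefficients}
Let $V=U-\bar U$. Write \eqref{EM} as $\pa_tV=\sA V+\Xi$, where $\sA=\sA(D)$ is the linearization at $\bar U$ and $\Xi$ is at least quadratic in $(V,\na V)$. Write the linearization at $U$ as $\sA+\sB$. The operator $\Sigma(\bar U)\sA$ is skew-adjoint. So the standard energy estimate has growth rate $C\|V\|_{W^{1,\infty}}$, and by \eqref{decay} $V$ is bounded in every $H^m$.

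Let $\mathfrak M$ be the algebra of symbols $\sm$, smooth on $\R^3\setminus\{0\}$, such that $|\pa^\alpha\sm|\lesssim_\alpha|\xi|^{-|\alpha|}\langle\xi\rangle^N$ for some $N$ and all $\alpha$. By the theorems of Mikhlin and Sobolev, $\sm(D)$ maps $W^{N+1,r}$ to $L^\infty$ for $3<r<\infty$. Take $r$ large and interpolate \eqref{decay} with the $H^m$ bounds. For all $\sm\in\mathfrak M$ this gives
\begin{equation}\label{V}
\|\sm V\|_{L^2}+\jt^p\|\sm V\|_{L^\infty}+\jt^p\|\sm\Xi\|_{L^2}+\jt^{2p}\|\sm\Xi\|_{L^\infty}\lesssim1 .
\end{equation}
By the equation, the same bounds hold for time derivatives. In particular, the coefficients of $\sB$ and all their derivatives are $O(\jt^{-p})$.

Split the vector fields into longitudinal and transverse parts. For the linear system, the longitudinal part of $u$ satisfies $u_{tt}=\frac53\bar\theta\Delta u-4\pi u$, and the transverse part of $E$ satisfies $E_{tt}=\Delta E-4\pi E$. The remaining modes are stationary. Thus $\sA(\xi)=\sum_\lambda i\lambda P_\lambda$, where $\lambda$ runs over the distinct functions among
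\[
0,\qquad\pm\Lambda_1=\pm\big(4\pi+\tfrac53\bar\theta|\xi|^2\big)^{1/2},\qquad\pm\Lambda_2=\pm\big(4\pi+|\xi|^2\big)^{1/2}.
\]
On each of the two parts the projections $P_\lambda$ are polynomials in $\sA/\Lambda_j$, so their entries lie in $\mathfrak M$. Moreover,
\begin{equation}\label{spec}
P_0=\frac{(\sA^2+\Lambda_1^2)(\sA^2+\Lambda_2^2)}{\Lambda_1^2\Lambda_2^2},\qquad\frac{|\xi|^2}{\lambda-\lambda'}\in\mathfrak M\quad(\lambda\ne\lambda').
\end{equation}
Since $\Lambda_j^{-2}$ has an integrable kernel, $P_0$ maps $W^{m+4,\infty}$ to $W^{m,\infty}$.

The Klein-Gordon dispersive estimate states that $\|\langle D\rangle^{-4}e^{it\Lambda_j}\|_{L^1\to L^\infty}\lesssim\jt^{-3/2}$; see \cite[Chapter 2]{NS}. By the $TT^*$ argument, $e^{it\Lambda_j}$ maps $H^2$ to $L^2_tL^\infty_x$. Write $L^r_\tau=L^r(0,\tau)$. By Duhamel's formula, for $\tau\ge1$ any solution of $\pa_ty=\sA y+Q$ satisfies
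\begin{equation}\label{str}
\|y\|_{L^2_\tau W^{m,\infty}}\lesssim\tau^{1/2}\|y(0)\|_{H^{m+6}}+\|Q\|_{L^1_\tau H^{m+2}}+\tau^{1/2}\|Q\|_{L^1_\tau W^{m+4,\infty}}.
\end{equation}

We use three classes of functions of $(t,x)$ with values in $\CS$ or in a finite-dimensional space.
\begin{itemize}
\item For $n\ge0$, $\sP_n$ is spanned by the functions $\varphi\,(t\Delta)^j\sm(D)V_i$, where $0\le j\le n$, $\sm\in\mathfrak M$, and $\varphi$ is a fixed element of the target space.
\item For $n\ge1$, $f\in\sE_n$ means $\|f\|_{L^\infty_\tau L^2_x}+\|f\|_{L^2_\tau L^\infty_x}\lesssim\tau^{e_n}$.
\item For $n\ge1$, $f\in\sN_n$ means $\|f\|_{L^1_\tau L^2_x}+\tau^{1/2}\|f\|_{L^1_\tau L^\infty_x}\lesssim\tau^{e_n}$.
\end{itemize}
The bounds are required for all $\tau\ge1$, for every $(t,x)$-derivative of $f$, and for every seminorm of the target space. By \eqref{V}, elements of $\sP_n$ and their derivatives are $O(\jt^n)$ in $L^2_x$ and $O(\jt^{n-p})$ in $L^\infty_x$.

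\begin{lemma}\label{rules}
Let $n,i,j\ge1$.
\begin{itemize}
\item[(a)] $\sN_n\subset\sE_n\subset\sN_{n+1}$.
\item[(b)] If $f$ and its derivatives are $O(\jt^{n-p})$ in $L^2_x$ and $O(\jt^{n-2p})$ in $L^\infty_x$, then $f\in\sN_n$. In particular $\sB\sP_n\subset\sN_n$ and $\pa_t\sP_{n-1}\subset\sP_{n-1}+\sN_n$.
\item[(c)] Continuous bilinear maps of the target spaces send $(\sP_i+\sE_i)\times(\sP_j+\sE_j)$ into $\sN_{i+j}$.
\item[(d)] If $Q\in\Delta\sP_{n-1}+\sN_n$ and $y(0)\in H^\infty$, then the solution of $\pa_ty=(\sA+\sB)y+Q$ belongs to $\sP_n+\sE_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first inclusion follows from $W^{1,1}\subset L^2\cap L^\infty$ in time. The second follows from H\"older's inequality and $e_{n+1}\ge e_n+1$.

(b) Both norms in the definition of $\sN_n$ are $O(\tau^{n+1-p})$, and $e_n-(n+1-p)=(n-1)(\gamma-1)\ge0$.

(c) For $\sP_i\times\sP_j$ use (b). For $\sE_i\times\sE_j$, H\"older's inequality gives the exponent $e_i+e_j+\frac12=e_{i+j}$. For $\sP_i\times\sE_j$, put the first factor in $L^\infty_x$. This gives the exponent $i+1-p+e_j\le e_{i+j}$.

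(d) First let $Q\in\sN_n$. Since $\jt^{-p}$ is integrable, the energy estimate gives $\|y\|_{L^\infty_\tau H^m}\lesssim\tau^{e_n}$, and then $\|\sB y\|_{L^1_\tau H^m}\lesssim\tau^{e_n}$, for all $m$. Suppose that $\|y\|_{L^2_\tau W^{m,\infty}}\lesssim\tau^e$ for all $m$ and $\tau\ge1$. By Sobolev's inequality this is true for $e=e_n+\frac12$. A dyadic decomposition in time gives
\[
\tau^{1/2}\|\sB y\|_{L^1_\tau W^{m,\infty}}\lesssim\tau^{1/2}\sum_{1\le2^k\le2\tau}2^{k(e+1/2-p)}\lesssim\tau^{\max(e+1-p,\,1/2)}\log(2\tau).
\]
By \eqref{str} and $e_n>\frac12$, we may replace $e$ by $\max(e_n,e-\frac{p-1}2)$. After finitely many steps $e=e_n$. Time derivatives are controlled by the equation and (a). So $y\in\sE_n$.

Since $\sB\sP_n\subset\sN_n$, it now suffices to solve $(\pa_t-\sA)y=Q$ modulo $\sN_n$, with $y\in\sP_n$, when $Q=\Delta(t\Delta)^j\sm V$ and $0\le j\le n-1$. Here $\sm$ is a matrix, and we may assume $\sm=P_\lambda\sm P_{\lambda'}$. For $0\le k\le n$,
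\[
(\pa_t-\sA)\big[(t\Delta)^k\sm V\big]=i(\lambda'-\lambda)(t\Delta)^k\sm V+k\Delta(t\Delta)^{k-1}\sm V+(t\Delta)^k\sm\Xi .
\]
The last term is in $\sN_n$ by \eqref{V} and (b). If $\lambda=\lambda'$, take $y=(t\Delta)^{j+1}\sm V/(j+1)$. If $\lambda\ne\lambda'$, take $y=(t\Delta)^j\tilde\sm V$ with $\tilde\sm=-|\xi|^2\sm/(i\lambda'-i\lambda)$, which lies in $\mathfrak M$ by \eqref{spec}. This leaves the source $-j\Delta(t\Delta)^{j-1}\tilde\sm V$, and we conclude by induction on $j$.
\end{proof}

\begin{lemma}\label{growth}
For $n\ge1$ we have $F_n^\perp\in\na_x\cdot\sP_{n-1}+\sN_n$ and $\bF_n\in\sP_n+\sE_n$.
\end{lemma}

\begin{proof}
We argue by induction, and write $\equiv$ for equality modulo $\sN_n$. Put $\ff=\bF_{n-1}$ if $n\ge2$. If $n=1$, put $\ff=\bF_0-\bar\bF$ and $F_0^\perp=0$. In both cases $\ff\in\sP_{n-1}+\sN_n$. By Lemma \ref{rules}(a)--(c),
\[
\bR_{n-1}\equiv\pa_t\ff-\bT\ff-\bN(\ff,\bar\bF).
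\]
Let $\Pi^\perp=I-\bM'(\bar U)\Pi$, a fixed projection onto $\CS_0$. It annihilates the field components. It also annihilates $\bN(\ff,\bar\bF)$, which is a combination of the functions $v_i\mu$. Moreover $\Pi^\perp\ff\equiv F^\perp_{n-1}$, since $\bM'(U)-\bM'(\bar U)=O(\jt^{-p})$. As $\Pi\bR_{n-1}=0$, we obtain
\[
\bR_{n-1}=\Pi^\perp\bR_{n-1}\equiv\pa_tF_{n-1}^\perp+\Pi^\perp(v\cdot\na_xf)\in\na_x\cdot\sP_{n-1}+\sN_n .
\]
The quadratic terms in \eqref{Fn} are in $\sN_n$ by (c). By Lemma \ref{lin}, $(\CL_{F_0}^{-1}-\CL_\mu^{-1})\Pi^\perp$ and its derivatives are $O(\jt^{-p})$. Hence $F_n^\perp\in\na_x\cdot\sP_{n-1}+\sN_n$.

In \eqref{Sn} we have $\Pi\bT F_n^\perp=(-\na_x\cdot\int v\,\psi F_n^\perp dv,0)$. Since $\xi_i\xi_j/|\xi|^2\in\mathfrak M$, it follows from this and (c) that $Q_n\in\Delta\sP_{n-1}+\sN_n$. By (d), $U_n\in\sP_n+\sE_n$. Then \eqref{Fn} gives $\bF_n\in\sP_n+\sE_n$.
\end{proof}

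\subsection{Proof of Theorem \ref{thm2}}
Let $\tau_\ve=\ve^{-\kappa}$ and $\vartheta=1-\gamma\kappa>0$. Since $\max(n,e_n)\le1+\gamma(n-1)$, Lemma \ref{growth} gives, for $t\le\tau_\ve$,
\begin{equation}\label{last}
\|\ve^n\pa_t^j\bF_n(t)\|_m\lesssim\ve^n\jt^{1+\gamma(n-1)}\lesssim\ve^{1+\vartheta(n-1)}\jt\lesssim\ve^{\vartheta n}.
\end{equation}
Together with \eqref{decay} and \eqref{V}, this proves (H1). Next, $\{\bF_0-\bar\bF\}_m\lesssim\jt^{-p}$ with $p>1$, and Lemma \ref{growth} gives
\[
\int_0^{\tau_\ve}(1+t)\{\ve^n\bF_n\}_m^2\,dt\lesssim(\ve\tau_\ve)^{2n}\int_0^\infty\jt^{1-2p}dt+\ve^{2n}\tau_\ve^{1+2e_n}\lesssim(\ve\tau_\ve^\gamma)^{2n}\le1 .
\]
This proves (H2). Proposition \ref{nonlin} now provides the solution on $[0,\ve^{-\kappa}]$.

Given $k$, choose $k'>k$ with $\vartheta(k'+1)\ge1+\vartheta k$. Then $\|\bF^\ve-\bF^{(k')}\|_m\lesssim\ve^{1+\vartheta k}$. By \eqref{last} and the boundedness of the layers, $\|\bF^{(k')}-\bF^{(k)}\|_m\lesssim\ve^{1+\vartheta k}\jt$. This proves \eqref{res2}. \qed

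\end{document}
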